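\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ach}{\check{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Normal Lagrangians from a single orbit count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of a theorem of Ben David, Ginosar and Meir: over a finite nilpotent group whose order is free of eighth powers, every non-degenerate cohomology class has a normal Lagrangian, with an involutive Yang-Baxter quotient. Both assertions follow from the triviality of one point stabilizer.
\end{abstract}

\maketitle

\section{Overview}

\subsection{}\label{linear}
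Let $\alpha$ be a symplectic form on a finite-dimensional vector space $V$, and let $W\subset V$ be a maximal isotropic subspace, with dual $\check W$. The map
$$V/W\to \check W,\qquad v+W\mapsto\alpha(v,-)$$
is surjective because $\alpha$ is non-degenerate, and injective because $W$ is maximal. Hence $\dim W=\frac12\dim V$, that is, $W$ is a Lagrangian. We carry this argument over to nilpotent groups.

\subsection{}
Let $G$ be a finite group, acting trivially on $\C^*$. A class $[c]\in H^2(G,\C^*)$ is {\it non-degenerate} if each $x\neq e$ in $G$ commutes with some $h$ for which $c(x,h)\neq c(h,x)$. When such a class exists, $G$ is {\it of central type}. A subgroup $A<G$ is {\it isotropic} if $[c]$ restricts trivially to it, and is a {\it Lagrangian} if moreover $|A|^2=|G|$. A finite group $Q$ is an {\it involutive Yang-Baxter} (IYB) group if there is a bijection $\pi$ from $Q$ onto a $Q$-module which satisfies the 1-cocycle identity $\pi(qr)=\pi(q)\cdot q(\pi(r))$.

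The following result is due to N. Ben David, Y. Ginosar and E. Meir.

\begin{theorem}\label{main}\cite[Theorem 1.9]{BGM}
Suppose that $G$ is a finite nilpotent group and that $p^8\nmid |G|$ for all primes $p$. Then every non-degenerate class in $H^2(G,\C^*)$ has a normal Lagrangian. Moreover, there is an exact sequence
$$1\to A\to G\to Q\to 1$$
in which $A$ is such a Lagrangian, $A$ is abelian of order $\sqrt{|G|}$, and $Q$ is an IYB group.
\end{theorem}

Some bound on the order is necessary, as the groups of order $p^{12}$ in \cite[\S4.2]{BGM} show. For nilpotent symplectic Lie algebras, O. Baues and V. Cort\'es proved that Lagrangian ideals exist up to dimension six, and may fail to exist in dimension eight \cite[Theorem 8.4, Proposition 6.4]{BC}. A non-degenerate group cocycle with no normal Lagrangian was recently obtained from an eight-dimensional Lie algebra over a finite field \cite{BGNT}.

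\subsection{}
The proof of Theorem \ref{main} in \cite{BGM} passes to the Sylow subgroups and builds a chain of normal isotropic subgroups by induction. At each step a group of automorphisms of a twisted group algebra is estimated, using an exact sequence and a general bound on the automorphism group of a $p$-group. (This also yields information on degenerate classes \cite[Proposition 3.2]{BGM}, which we do not consider.) Once the Lagrangian is found, the IYB property is drawn from the correspondence between non-degenerate and bijective cohomology classes \cite[Theorem A]{BG}.

Here, as in \S\ref{linear}, we make one maximal choice of $A$ and obtain its order together with the bijection. By non-degeneracy, $Q=G/A$ acts transitively on a set of $|A|$ characters. If $K$ is a point stabilizer, then
\begin{equation}\label{count}
|G|=|A|^2\,|K|.
\end{equation}
By maximality, $K$ acts faithfully on $A$. A prime dividing $|K|$ then has to divide $|K|$ twice and $|A|$ three times, and so it divides $|G|$ eight times. Thus $K$ is trivial, and both parts of the theorem follow. The induction, the general automorphism bound and the cohomological correspondence are not needed.

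The ingredients are familiar. Lemma \ref{average} is classical, and so is the fact that a maximal abelian normal subgroup of a nilpotent group is self-centralizing. The argument for the latter, and the idea of exploiting the scarcity of automorphisms of a small group, also underlie the induction step in \cite{BGM}. The transitivity in Lemma \ref{transitive} is a case of \cite[Proposition 4.5]{BG}, which is used in \cite[Theorem 4.6]{BG} to obtain a surjective 1-cocycle. We reprove it by a character sum similar to those in \cite[\S4]{BG}. The group $K$ is the inertia group of Clifford theory, studied in this setting in \cite{GS}. The simplification lies in applying \eqref{count} to a maximal $A$, before $A$ is known to be a Lagrangian.

The two lemmas are proved in \S\ref{averaging} and the theorem in \S\ref{finding}. Beyond elementary group theory, we use only the theorems of Maschke and Wedderburn: a complex twisted group algebra of a finite group is semisimple \cite[Theorem 4.4]{P}, hence a direct product of matrix algebras over $\C$.

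\section{Averaging in twisted group algebras}\label{averaging}

Fix a non-degenerate class over a finite group $G$, and a normalized cocycle $c$ representing it. The twisted group algebra $\C^cG$ has a basis $\{U_g\}_{g\in G}$ with $U_e=1$ and $U_gU_h=c(g,h)U_{gh}$. The elements $\lambda U_g$, for $\lambda\in\C^*$ and $g\in G$, form a group $\Gamma$ in which $\C^*$ is central and $\Gamma/\C^*=G$. The rule $u^g:=U_g^{-1}uU_g$ defines a right action of $G$ on $\C^cG$ and on $\Gamma$.

\begin{lemma}\label{average}
For every $x\neq e$ in $G$ we have $\sum_{g\in G}U_x^{\,g}=0$. Consequently, $|G|$ is a square.
\end{lemma}

\begin{proof}
By non-degeneracy, $U_x^{\,h}=\lambda U_x$ for some $h\in G$ and some scalar $\lambda\neq1$. Replacing $g$ by $hg$ shows that the sum equals $\lambda$ times itself, so it vanishes. A central element of $\C^cG$ equals its own average over $G$, and is therefore a scalar. Hence $\C^cG$ is a single matrix algebra, and its dimension $|G|$ is a square.
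\end{proof}

Let $M$ be an abelian normal subgroup of $\Gamma$ containing $\C^*$. Then $A:=M/\C^*$ is an abelian normal subgroup of $G$. Put $Q:=G/A=\Gamma/M$ and
$$X:=\{\chi\in\Hom(M,\C^*)\mid \chi(\lambda)=\lambda\text{ for all }\lambda\in\C^*\}.$$
Since $\C^*$ is divisible, its identity map extends to the abelian group $M$. So $X$ is non-empty, and is a coset of $\ach:=\Hom(A,\C^*)$ in $\Hom(M,\C^*)$. In particular, $|X|=|A|$. The group $G$ acts on $\Hom(M,\C^*)$ by $(g\chi)(u):=\chi(u^g)$, preserving both $X$ and $\ach$. This action factors through $Q$, because $M$ is abelian.

\begin{lemma}\label{transitive}
The subgroup $A$ is isotropic, and $Q$ acts transitively on $X$.
\end{lemma}

\begin{proof}
Let $\chi,\psi\in X$. For $a,b\in A$ we have $c(a,b)=\chi(U_a)\chi(U_b)\chi(U_{ab})^{-1}$, so $A$ is isotropic. As $\chi(\lambda U_a)=\lambda\chi(U_a)$, the map $\chi$ extends linearly to the span of $M$. Lemma \ref{average} therefore gives $\sum_{g\in G}(g\chi)(U_a)=0$ for $a\neq e$, whence
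$$\sum_{g\in G}\ \sum_{a\in A}\frac{(g\chi)(U_a)}{\psi(U_a)}=|G|.$$
For some $g$ the inner sum is nonzero. It is the sum of the values of the character $(g\chi)\psi^{-1}\in\ach$, so this character is trivial and $g\chi=\psi$.
\end{proof}

\section{Finding a normal Lagrangian}\label{finding}

\begin{proof}[Proof of Theorem \ref{main}]
Keep the notation of \S\ref{averaging}, and take $M$ maximal among the abelian normal subgroups of $\Gamma$ containing $\C^*$. Then $C_\Gamma(M)=M$. Otherwise the nontrivial normal subgroup $C_\Gamma(M)/M$ of the nilpotent group $Q$ would contain a central element $vM\neq M$ of $Q$, and $\langle M,v\rangle$ would be a larger abelian normal subgroup.

Fix $\chi\in X$ and let $K<Q$ be its stabilizer. By Lemma \ref{transitive}, $[Q:K]=|X|=|A|$, which proves \eqref{count}. Hence $|K|$ is a square, by Lemma \ref{average}.

The action of $K$ on $A$ by conjugation is faithful. Indeed, suppose that $gA\in K$ acts trivially on $A$. For each $u\in M$ we then have $u^g=\lambda u$ with $\lambda\in\C^*$, and $\chi(u^g)=\chi(u)$ forces $\lambda=1$. Thus $U_g\in C_\Gamma(M)=M$, that is, $g\in A$.

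Suppose now that a prime $p$ divides $|K|$, and let $K_p$ and $A_p$ be the $p$-Sylow subgroups of $K$ and $A$. Since $G$ is nilpotent, $K_p$ acts trivially on the other Sylow subgroups of $A$, so it embeds in $\Aut(A_p)$. As $|K|$ is a square, $p^2$ divides $|\Aut(A_p)|$. But the groups $\{e\}$, $\Z_p$, $\Z_{p^2}$ and $\Z_p\times\Z_p$ have respectively
$$1,\qquad p-1,\qquad p(p-1),\qquad p(p-1)(p^2-1)$$
automorphisms, and $p^2$ divides none of these numbers. Hence $p^3$ divides $|A|$, and $p^8$ divides $|A|^2|K|=|G|$, contrary to the hypothesis.

Therefore $K$ is trivial. By \eqref{count}, the abelian normal isotropic subgroup $A$ is a Lagrangian. Moreover, $q\mapsto q\chi$ is a bijection of $Q$ onto the coset $X=\chi\ach$, so
$$\pi:Q\to\ach,\qquad \pi(q):=(q\chi)\chi^{-1}$$
is bijective. Finally,
$$\pi(qr)=(q\chi)\chi^{-1}\cdot q\big((r\chi)\chi^{-1}\big)=\pi(q)\cdot q(\pi(r)),$$
and so $Q$ is an IYB group.
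\end{proof}

\begin{remark}
At order $p^8$ the stabilizer can be nontrivial. For $p\geq3$, the example of \cite[\S4.1]{BGM} has $|G|=p^8$ and a normal subgroup $A$ of order $p^3$ whose pre-image in $\Gamma$ is its own centralizer. There $|K|=p^2$ by \eqref{count}, so the bounds on $|A|$ and $|K|$ in the proof are attained together.
\end{remark}

\end{document}
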